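# An integrable vertex model for LLT polynomials of all classical types

Claude

*Autonomous unpublished manuscript*

**Abstract.** Corteel, Gitlin, Keating and Meza showed that the LLT polynomials of type A are partition functions of an integrable vertex model. We extend this theorem to the symplectic and orthogonal LLT polynomials of Grojnowski–Haiman and Lecouvey, for every rank, every level and every skew shape. The new ingredient is an explicit boundary vertex that has nonnegative weights and solves a reflection equation. As an application, we prove a $q$-analogue of the Newell–Littlewood formula, which expresses these LLT polynomials in large rank through those of type A.

## 1. Introduction

### Known results

The LLT polynomials [LLT] are $q$-analogues of products of skew Schur functions. The main theorem of [CGKM] realizes them as partition functions of an integrable vertex model. Aggarwal, Borodin and Wheeler [ABW] obtained this model as a degeneration of a family with more parameters. Supersymmetric versions appear in [GK] and [CFYZZ]. All these models are of type A.

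Grojnowski and Haiman [GH] defined LLT polynomials for every reductive group, and Lecouvey [Le1] gave a definition for the classical groups. The two definitions agree up to normalization [LR, §3.2]. Their coefficients include a family of parabolic affine Kazhdan–Lusztig polynomials, and in particular Lusztig's $q$-weight multiplicities [Le1].

These definitions are algebraic, and only special cases have had combinatorial descriptions:

- Meza gave a tableau formula for $Sp_{2n}$ at $q=1$ [M1]. His thesis [M2] treats particular cases for $Sp_{2n}$ and conjectures an orthogonal analogue.
- At level one there are the Pieri rules of Sundaram [Su] and Okada [O].
- Positive formulas for symplectic $q$-weight multiplicities appear in [DGT] and [CKL].

To my knowledge, no analogue of the vertex model or of the ribbon tableau formula was known for general $q$, level and shape in type B, C or D.

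### New results

1. **A positive vertex model in types B, C and D** (Theorem 1). It applies to every rank, every level and every pair of dominant weights $\mu,\nu$, including spin weights. Every partition function of [CGKM] occurs, up to a power of $q$, as the lowest-degree part of one of ours.
2. **Integrability** (Theorem 5). The model satisfies Yang–Baxter equations and a reflection equation.
3. **A $q$-Newell–Littlewood formula** (Theorem 7), valid in an explicit stable range.

## 2. The model and the main theorem

Fix a level $k\ge1$ and an indeterminate $q$. Put $t=q^2$ and $(z;t)_h=\prod_{i=0}^{h-1}(1-zt^i)$.

### 2.1. LLT coefficients

We use the Fock space $\mathcal F$ of [LRS], which in type A is that of [KMS]. It is spanned over $\mathbb Q(q)$ by symbols $[a]$, where $a-\rho$ is an integral weight. For each simple root $\alpha$, with reflection $s$, and each $a$ with $d=\langle a,\alpha^\vee\rangle\ge0$, there is a relation

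$$
[sa]=\begin{cases}
-[a] & \text{if } k\mid d,\\
q[a] & \text{if } 0<d<k,\\
q[a]+q[sa']-[a'] & \text{otherwise, where } a'=a-(d\bmod k)\,\alpha .
\end{cases}
\tag{1}
$$

The parameter $t^{1/2}$ of [LRS, LR] is our $-q$. Write $|\mu\rangle=[\mu+\rho]$. We use two published facts, valid for every root datum.

- **(F1)** The vectors $|\mu\rangle$ with $\mu$ dominant form a basis of $\mathcal F$ [LRS, Thm. 1.1].
- **(F2)** The rule $Y^\xi[a]=[a+k\xi]$ induces an action on $\mathcal F$ of the Weyl-invariant Laurent polynomials [LR, Prop. 1.1]. We omit the twist by $-w_0$ used there.

Let $\chi_\lambda$ be the irreducible character of highest weight $\lambda$, and let $\langle\mu|$ extract the coefficient of $|\mu\rangle$. The **LLT coefficients** are

$$Q^\lambda_{\mu\nu}(q)=\langle\mu|\,\chi_\lambda\,|\nu\rangle .$$

Up to normalization, the LLT polynomial of [GH] is the formal sum $\sum_\lambda Q^\lambda_{\mu\nu}\chi_\lambda$; see [LR, §3.2].

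Let $V$ be the natural representation and put $H(x)=\sum_{r\geq 0} x^r\operatorname{ch}S^rV$. In type A, the usual LLT polynomial is [LLT, LT]

$$
\mathcal G_{\mu/\nu}(x_1,\dots,x_m)=\sum_T q^{\operatorname{spin}T}x^T=\langle\mu|H(x_1)\cdots H(x_m)|\nu\rangle .
$$

Here $T$ runs over the semistandard $k$-ribbon tableaux of shape $\mu/\nu$, and each ribbon contributes its height minus one to the spin.

From now on we consider $\mathfrak{so}_{2n+1}$ (type B), $\mathfrak{sp}_{2n}$ (type C) and $\mathfrak{so}_{2n}$ (type D), in the standard coordinates. The weights $\mu,\nu$ are arbitrary dominant weights, and $\lambda$ is a partition with at most $n$ parts.

**Conventions in type D.** The symbol $\chi_\lambda$ denotes the character of $O_{2n}$. Let $\sigma$ be the involution of $\mathcal F$ that negates the last coordinate of $a$. It commutes with $\chi_\lambda$. We therefore assume $\mu_n,\nu_n\ge0$ and treat $\sigma$ as a scalar with $\sigma^2=1$. A coefficient $f+\sigma g$ records the coefficients $f$ of $|\mu\rangle$ and $g$ of $\sigma|\mu\rangle$. If $\mu_n=0$, we set $\sigma=1$ in this coefficient. No information is lost.

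### 2.2. States and faces

Let $\mathbb I$ be whichever of $\mathbb Z$ and $\mathbb Z+\frac12$ contains the coordinates of $\nu+\rho$. We work in the corresponding summand of $\mathcal F$.

The **sites** are the positive elements of $\mathbb I$, together with $0$ if the type is D and $\mathbb I=\mathbb Z$. A **state** is a finite set of sites, thought of as occupied by particles. We identify $|\nu\rangle$ with the set of coordinates of $\nu+\rho$.

For $j\ge0$ and $0<c\le k$, the site $jk+c$ lies in **column** $j$ and has **color** $c$. The site $0$, if present, belongs to column $0$ and has no color.

For sets of colors $A,B$, put $\varphi(A,B)=\#\{(a,b)\in A\times B:a<b\}$. A face carries sets of colors $I,J,I',J'$ on its bottom, left, top and right edges. The right-moving face has weight

$$
L_x(I,J;I',J')=\begin{cases}x^{|J'|}\,q^{\varphi(J',P)+\varphi(P,J)}&\text{if } I\sqcup J=I'\sqcup J'=P,\\ 0&\text{otherwise.}\end{cases}
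\tag{2}
$$

The left-moving face has weight $L^*_x(I,J;I',J')=L_x(I',J;I,J')$.

A row has one face in each column. Its leftmost horizontal edge is empty, as are all but finitely many of the others. A particle at site $0$ passes through a row without affecting its weight.

### 2.3. The boundary vertex

Let $J$ be a set of sites of column $0$. Put $h=|J\cap[0,k/2)|$ and $\epsilon=|J\cap\{k/2\}|$. Define

$$
\frac1{\Delta_x(J)}=\begin{cases}
(x^2;t^2)_h\,\bigl(1-(t^hx)^{1+\epsilon}\bigr)&\text{in type B},\\
(tx^2;t^2)_h\,(1-qt^hx)^\epsilon&\text{in type C},\\
(x^2;t^2)_h\,(1-\sigma t^hx)^\epsilon&\text{in type D}.
\end{cases}
\tag{3}
$$

Let $p=q$ in types B and C, and $p=\sigma$ in type D. For a site $c<k/2$, put

$$
\omega_c(J)=q^{|J\cap(c,k-c)|}\,t^{|J\cap[0,c)|},\qquad
p_c=\begin{cases}p&\text{if } c>0,\\ 1+\sigma&\text{if } c=0.\end{cases}
$$

Write $J\preceq I$ if $J$ is obtained from $I$ by moving some particles from sites $k-c$ to the corresponding vacant sites $c<k/2$. The boundary vertex with lower state $I$ and upper state $I'$ has weight

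$$
K_x(I,I')=\sum_{J\preceq I,\ J\preceq I'}\Delta_x(J)\prod_{c\in J\setminus I}x\,p\,\omega_c(J)\prod_{c\in J\setminus I'}x\,p_c\,\omega_c(J).
\tag{4}
$$

All the weights (2) and (4) are power series with nonnegative integer coefficients.

### 2.4. The main theorem

A **double row** is an $L^*_x$-row with an $L_x$-row above it. The boundary vertex $K_x$ sits between them, on the vertical edge of column $0$. Let $T(x)$ be the transfer operator of a double row, read from bottom to top.

Stack $m$ double rows with parameters $x_1,\dots,x_m$, with bottom state $\nu$ and top state $\mu$. The partition function is

$$Z_{\mu/\nu}(x_1,\dots,x_m)=\langle\mu|T(x_m)\cdots T(x_1)|\nu\rangle .$$

**Theorem 1.** *In types B, C and D, for all $n,k\geq 1$, we have $T(x)=H(x)$ as operators on $\mathcal F[[x]]$. Consequently, for all $m,\mu,\nu$,*

$$Z_{\mu/\nu}(x_1,\dots,x_m)=\langle\mu|H(x_1)\cdots H(x_m)|\nu\rangle .$$

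*For $m\le n$ this reads*

$$
Z_{\mu/\nu}(x_1,\dots,x_m)=\Omega\sum_{\ell(\lambda)\le m}Q^\lambda_{\mu\nu}(q)\,s_\lambda(x_1,\dots,x_m),
\tag{5}
$$

*where $\Omega=\prod_{i<j}(1-x_ix_j)^{-1}$ in type C and $\Omega=\prod_{i\le j}(1-x_ix_j)^{-1}$ in types B and D.*

*There is also a finite dual form. Put $\bar T(x)=T(-x)^{-1}$ and $\tilde\lambda=(n-\lambda'_m,\dots,n-\lambda'_1)$. For every $m$,*

$$
\langle\mu|\bar T(x_m)\cdots\bar T(x_1)|\nu\rangle=(x_1\cdots x_m)^{\frac12\dim V}\sum_{\lambda\subseteq(m^n)}Q^\lambda_{\mu\nu}(q)\,\tilde\chi_{\tilde\lambda}(x_1,\dots,x_m).
\tag{6}
$$

*Here $\tilde\chi_{\tilde\lambda}$ is the irreducible character of $Sp_{2m}$ (type C) or $O_{2m}$ (type D) with highest weight $\tilde\lambda$, or that of $Pin_{2m}$ with highest weight $\tilde\lambda+(\frac12,\dots,\frac12)$ (type B).*

Taking $m=n$ in (5) recovers $Q^\lambda_{\mu\nu}$ for every partition $\lambda$.

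## 3. The rows as ordered products

We use four kinds of one-particle moves. Each gives zero unless its source is occupied and its target is vacant. On a state $S$ they act as follows.

| Operator | Move | Weight |
|---|---|---|
| $r_a$ | $a\to a+k$ | $q^{\#(S\cap(a,a+k))}$ |
| $r_a^*$ | $a+k\to a$ | $q^{\#(S\cap(a,a+k))}$ |
| $f_c$, for a site $c<k/2$ | $c\to k-c$ | $p_c\,\omega_c(S)$ |
| $g_c$, for a site $c<k/2$ | $k-c\to c$ | $p\,\omega_c(S)$ |

The operators $r_a,r_a^*$ are Lam's ribbon Schur operators [La]. In type D, $f_0$ is well defined on $\mathcal F$ because $\sigma(1+\sigma)=1+\sigma$.

In a product $\prod^{\uparrow}$ the factor with the smallest index acts first. In $\prod^{\downarrow}$ the factor with the largest index acts first. We regard $\Delta_x$ as a diagonal operator depending on column $0$.

**Lemma 2.** *We have $T(x)=U(x)K(x)D(x)$, where*

$$
U(x)=\prod_{a>0}^{\uparrow}(1+xr_a),\qquad D(x)=\prod_{a>0}^{\downarrow}(1+xr_a^*),
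$$
$$
K(x)=\prod_c^{\downarrow}(1+xf_c)\;\Delta_x\;\prod_c^{\uparrow}(1+xg_c).
$$

*Proof.* A term in the expansion of $U(x)$ chooses, for each $j$, a set $J_j$ of colors to move from column $j$ to column $j+1$. Put $J_{-1}=\varnothing$, and let $I_j$ be the initial set of colors in column $j$. When the factors for column $j$ begin to act, that column contains $P_j=I_j\sqcup J_{j-1}$. The term is nonzero exactly when these unions are disjoint and $J_j\subseteq P_j$.

The particle of color $c\in J_j$ jumps over the colors of $P_j$ larger than $c$ and the colors of $P_{j+1}$ smaller than $c$. The total exponent of $q$ is therefore

$$\sum_j\bigl(\varphi(J_j,P_j)+\varphi(P_{j+1},J_j)\bigr),$$

as in (2). So $U(x)$ is the operator of an $L_x$-row. Its transpose $D(x)$ is the operator of an $L^*_x$-row.

In a term of $K(x)$, let $J$ be the state of column $0$ on which $\Delta_x$ acts. When $g_c$ or $f_c$ acts, the sites below $c$ are occupied as in $J$. The number of particles in $(c,k-c)$ never changes. This gives (4). ∎

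Every move squares to zero. Writing $\bar U(x)=U(-x)^{-1}$, and similarly for $D$ and $K$, we obtain $\bar T=\bar D\bar K\bar U$ with

$$
\begin{gathered}
\bar U(x)=\prod_{a>0}^{\downarrow}(1+xr_a),\qquad \bar D(x)=\prod_{a>0}^{\uparrow}(1+xr_a^*),\\
\bar K(x)=\prod_c^{\downarrow}(1+xg_c)\;\Delta_{-x}^{-1}\;\prod_c^{\uparrow}(1+xf_c).
\end{gathered}
\tag{7}
$$

Thus the left side of (6) is also a partition function. The proof of Lemma 2, with $P_j=I_j\setminus J_j$, shows that the faces of $\bar U$ have the weight in (2), under the conditions $I=P\sqcup J'$ and $I'=P\sqcup J$.

**Comparison with type A.** The face weight of [CGKM] is $x^{|J'|}t^{\varphi(J',P)}$. Let $\operatorname{inv}S$ count the pairs $0<a<b$ in $S$ for which $a$ has the larger color. In a configuration of $L$-rows, $\sum\varphi(J',P)$ counts jumps over larger colors and $\sum\varphi(P,J)$ counts jumps over smaller colors. Their difference is $\operatorname{inv}(\text{top})-\operatorname{inv}(\text{bottom})$. The two weightings therefore differ by a power of $q$ that depends only on the boundary states.

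In types B and C, each factor $x_i$ in the weight of a configuration raises the sum of the occupied sites by at most $k$. Equality holds only for a step in an $L$-row. So if $|\mu|-|\nu|=kd$, the degree $d$ part of $Z_{\mu/\nu}$ is the partition function of [CGKM], up to that power of $q$. Every tuple of skew shapes arises in this way.

## 4. Proof of Theorem 1

We prove the equivalent identity $H(-x)^{-1}=\bar T(x)$. The left side is a polynomial in $x$, and the reflection relations enter its calculation only in column $0$.

In type D all our operators commute with $\sigma$, so it suffices to work in the two quotients of $\mathcal F$ where $\sigma=1$ and $\sigma=-1$. When $\sigma=-1$, states containing $0$ vanish, and we delete that site. We may thus assume that the $n$-particle states form a basis, and that $p=1$ and $p_0=2$ whenever $0$ is a site. We put $r_0=0$ if $0$ is not a site.

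### 4.1. The wedge algebra

Let $A$ be the algebra generated by $u_a$ for $a\in\mathbb I$, with the relations (1) for $GL_2$ imposed on $[a,b]=u_au_b$. Its degree $n$ part is the Fock space of $GL_n$, up to a common shift of the indices. By (F1), the decreasing monomials $u_S$, for finite $S\subset\mathbb I$, form a basis of $A$. The relations include

$$
u_a^2=0,\qquad u_au_b=q\,u_bu_a\quad(0<b-a<k).
\tag{8}
$$

By (F2) for $GL_n$, applied to $\prod_i(1+xY_i^{\pm1})$, the substitutions

$$\Psi_x:u_a\mapsto u_a+xu_{a+k},\qquad \Phi_x:u_a\mapsto u_a+xu_{a-k}$$

define algebra endomorphisms of $A[x]$.

Our Fock space is the degree $n$ part of $A/\mathcal N$, where $\mathcal N$ is a left ideal generated in degree one. In types B and C the generators are the relations (1) for the last simple root. In type D they are the elements $u_{-a}-\sigma u_a$, because negating the last coordinate exchanges the relations for the last two simple roots.

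Write $\equiv$ for congruence modulo $\mathcal N$. Congruences may be multiplied on the left. For each site $c<k/2$, and for $k/2$ when it is a site, we have

$$
u_{-c}\equiv p\,u_c,\qquad u_{c-k}\equiv p\,u_{k-c}+\gamma u_c,\qquad u_{-k/2}\equiv\theta u_{k/2}.
\tag{9}
$$

The constants are as follows, where $\delta(x)=1+\gamma x-p^2x^2$.

| Type | $p$ | $\gamma$ | $\theta$ | $\delta(x)$ |
|---|---|---|---|---|
| B | $q$ | $t-1$ | $-1$ | $(1+tx)(1-x)$ |
| C | $q$ | $0$ | $q$ | $1-tx^2$ |
| D | $\sigma$ | $0$ | $\sigma$ | $1-x^2$ |

To check (9), note that $d=a_n$ in type C and $d=2a_n$ in type B. The third case of (1) is needed only in type B, where it gives $u_{c-k}\equiv qu_{k-c}+qu_{-c}-u_c$. Also $u_0\equiv0$ if $0\in\mathbb I$ is not a site.

Put $z(x)=1+x$ in type B and $z(x)=1$ otherwise. Then

$$H(-x)^{-1}=z(x)\prod_{i=1}^n(1+xY_i)(1+xY_i^{-1})$$

acts on $\mathcal F$ as $z(x)\Phi_x\Psi_x$. From (3) and the table,

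$$
\Delta_{-x}(J)^{-1}=z(x)\,(1+\theta t^hx)^\epsilon\prod_{i=0}^{h-1}\delta(t^ix).
\tag{10}
$$

Put $\Gamma_x=\bar K(x)/z(x)$. We let operators on states act on the corresponding monomials $u_S$. It remains to show that, for every state $S$,

$$
\Phi_x\Psi_x(u_S)\equiv\bar D(x)\,\Gamma_x\,\bar U(x)\,u_S .
\tag{11}
$$

### 4.2. The bulk

The next lemma is the usual type A ribbon calculation; compare [LLT, LT].

**Lemma 3.** *Let $S$ be a state. Write $u_S=vw$, where $v$ has indices greater than $k$ and $w$ has indices in $[0,k]$. Then, in $A[x]$,*

$$\Psi_x(u_S)=(1+xr_0)\,\bar U(x)\,u_S,\qquad \Phi_x(v)\,w=\bar D(x)\,u_S .$$

*Proof.* Expand $\Psi_x(u_S)$ one letter at a time, from left to right. When $u_a$ is replaced by $xu_{a+k}$, move the new letter left into its place. It passes only letters $u_s$ with $a<s<a+k$, each contributing a factor $q$ by (8). The word vanishes if the new letter meets $u_{a+k}$. This is the action of $xr_a$, and the untreated letters on the right are undisturbed. The letters are treated in decreasing order, which gives the first formula.

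For the second, treat the letters of $v$ from right to left and move each lowered letter to the right in the same way. ∎

### 4.3. The boundary

**Lemma 4.** *If $S$ is a state contained in column $0$, then*

$$\Phi_x\bigl((1+xr_0)u_S\bigr)\equiv\Gamma_xu_S .$$

*Proof.* We use induction on $|S|$. The case $S=\varnothing$ is trivial. For $S=\{k/2\}$, both sides are congruent to $(1+\theta x)u_{k/2}$.

Otherwise, let $c\ge0$ be minimal such that $S$ meets $\{c,k-c\}$. Then $c<k/2$. Put $b=k-c$, and let $w$ be the decreasing monomial on $S\cap(c,b)$, of degree $d$. Thus $u_S$ is one of $u_bw$, $wu_c$ and $u_bwu_c$.

Put $w_x=\Gamma_xw$. This is a combination of degree $d$ monomials with indices in $(c,b)$. By induction, $\Phi_x(w)\equiv w_x$.

*Step 1: a recursion for $\Gamma_x$.* Apply the formula for $\bar K$ in (7). The factors with index less than $c$ act trivially. Of the others, $1+xf_c$ acts first and $1+xg_c$ acts last.

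Consider the operator between these two factors. A particle at $b$ does not affect it. A particle at $c$ multiplies each $\omega_{c'}$ with $c'>c$ by $t$, and increases $h$ by one. By (10), this replaces $\Gamma_x$ on $w$ by $\delta(x)\Gamma_{tx}$. Hence

$$
\begin{aligned}
\Gamma_x(u_bw)&=u_bw_x+xp\,q^d\,w_xu_c,\\
\Gamma_x(wu_c)&=xp_c\,q^d\,\Gamma_x(u_bw)+\delta(x)\,w_{tx}u_c,\\
\Gamma_x(u_bwu_c)&=\delta(x)\,u_bw_{tx}u_c .
\end{aligned}
\tag{12}
$$

If $c=0$ is not a site, only the first case occurs, and its last term is absent.

*Step 2: commutation rules.* If $c<s<b$, then each of

$$s-c,\qquad s+c,\qquad b-s,\qquad c-(s-k)$$

lies strictly between $0$ and $k$. By (8), every degree $d$ monomial $w'$ with indices in $(c,b)$ satisfies

$$
u_{\pm c}\,w'=q^d\,w'u_{\pm c},\qquad w'u_b=q^d\,u_bw'.
\tag{13}
$$

We also have $(u_s+xu_{s-k})u_c=q^{-1}u_c(u_s+txu_{s-k})$. Applying this to each letter of $w$ gives

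$$
\Phi_x(w)\,u_c=q^{-d}u_c\,\Phi_{tx}(w)\equiv q^{-d}u_cw_{tx}=w_{tx}u_c .
\tag{14}
$$

*Step 3: the case $u_S=u_bw$.* Here $r_0u_S=0$. By (13) and (9),

$$
\Phi_x(u_bw)\equiv(u_b+xu_{-c})w_x=u_bw_x+xq^dw_xu_{-c}\equiv u_bw_x+xp\,q^dw_xu_c .
$$

If $c=0$ is not a site, the last term is congruent to zero. This matches the first line of (12).

*Step 4: the case $u_S=wu_c$.* By (9),

$$\Phi_x(u_c)\equiv(1+\gamma x)u_c+xp\,u_b\equiv xp\,\Phi_x(u_b)+\delta(x)u_c .$$

Multiply on the left by $\Phi_x(w)$ and use (13) and (14):

$$
\Phi_x(wu_c)\equiv xp\,q^d\,\Phi_x(u_bw)+\delta(x)\,w_{tx}u_c .
\tag{15}
$$

If $c>0$, then $r_0u_S=0$ and $p_c=p$. If $c=0$, then $xr_0u_S=xq^du_bw$, and this extra term changes $p=1$ into $p_0=2$. In both cases the calculation of Step 3 gives the second line of (12).

*Step 5: the case $u_S=u_bwu_c$.* Again $r_0u_S=0$. Multiply (15) on the left by $\Phi_x(u_b)$. The first term vanishes because $u_b^2=0$. Therefore

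$$\Phi_x(u_bwu_c)\equiv\delta(x)\bigl(u_bw_{tx}u_c+xq^d\,w_{tx}\,u_{-c}u_c\bigr).$$

If $c>0$, then $0<2c<k$, so $u_{-c}u_c=qu_cu_{-c}\equiv qp\,u_c^2=0$. If $c=0$, then $u_{-c}u_c=u_0^2=0$. This gives the third line of (12). ∎

### 4.4. Conclusion

For a state $S$, write $u_S=vw$ as in Lemma 3. By Lemma 4 and the second formula of Lemma 3,

$$
\Phi_x\bigl((1+xr_0)vw\bigr)=\Phi_x(v)\,\Phi_x\bigl((1+xr_0)w\bigr)\equiv\Phi_x(v)\,\Gamma_xw=\bar D(x)\Gamma_xu_S .
$$

Apply this to each monomial of $\bar U(x)u_S$ and use the first formula of Lemma 3. The result is (11). Hence $\bar T(x)=H(-x)^{-1}$, and so $T(x)=H(x)$.

Formulas (5) and (6) follow by taking matrix elements in two classical character identities:

$$
\prod_{i=1}^mH(x_i)=\Omega\sum_{\ell(\lambda)\le m}\chi_\lambda\,s_\lambda(x_1,\dots,x_m)\qquad(m\le n),
$$
$$
\prod_{i=1}^mx_i^{-\frac12\dim V}H(-x_i)^{-1}=\sum_{\lambda\subseteq(m^n)}\chi_\lambda\,\tilde\chi_{\tilde\lambda}(x_1,\dots,x_m).
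$$

The first is the Cauchy identity combined with Littlewood's restriction rule [KT]. The second is the character form of skew Howe duality [Ha, Ho]. This proves Theorem 1. ∎

## 5. Integrability

Let $U_j(x)$ be the part of the product $U(x)$ with $jk<a\le(j+1)k$, and let $D_j(x)$ be its transpose. These operators involve only columns $j$ and $j+1$. The transfer operator has Sklyanin's double-row form [Sk]:

$$T(x)=\cdots U_1(x)U_0(x)\,K(x)\,D_0(x)D_1(x)\cdots .$$

Let $M_j(z)$ multiply a state by $1/(z;t)_r$, where $r$ is its number of particles in $(jk,(j+1)k]$. Define the two-column operators

$$
\begin{aligned}
R_j(x,y)&=U_j(x)U_j(y)^{-1},\\
R_j^*(x,y)&=D_j(y)^{-1}D_j(x),\\
X_j(x,y)&=U_j(x)M_j(xy)D_j(y).
\end{aligned}
$$

They exchange two right-moving rows, two left-moving rows and two oppositely moving rows, respectively.

**Theorem 5.** *The Yang–Baxter equations*

$$
R_1(x,y)\,U_0(x)\,U_1(y)=U_0(y)\,U_1(x)\,R_0(x,y),
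\tag{16}
$$
$$
D_0(y)\,X_1(x,y)\,U_0(x)=U_1(x)\,X_0(x,y)\,D_1(y)
\tag{17}
$$

*hold, as do their translates and transposes. In each of the types B, C and D, the boundary operator satisfies the reflection equation*

$$
R_0(y,x)\,K(y)\,X_0(x,y)\,K(x)=K(x)\,X_0(y,x)\,K(y)\,R_0^*(y,x).
\tag{18}
$$

Equations (16) and (17) are a form of the type A integrability known from [CGKM, ABW]. The new equation is (18). We prove all three, starting from a half-line version of Lam's commutation relations [La].

**Lemma 6.** *The operators $U(x)$ commute with one another, as do the operators $D(x)$. Moreover,*

$$
D(y)U(x)=U(x)\,M_0(xy)\,D(y).
\tag{19}
$$

*Proof.* A particle at $0$ plays no role here. On states without it, $\bar U(x)=\Psi_x$ by Lemma 3, and the substitutions $\Psi_x$ commute. So the $U(x)$ commute, and transposition gives the same for the $D(x)$.

Next, $r_a^*r_b=r_br_a^*$ for $a\ne b$. This is clear if $|a-b|>k$, and both products vanish if $|a-b|=k$. If $0<|a-b|<k$, the four sites involved are distinct. In either order, exactly one of the two moving particles jumps over the other, so the weights agree.

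Let $M^{(a)}$ multiply a state $S$ by $1/(xy;t)_{|S\cap[a,a+k)|}$. We claim that

$$
(1+yr_a^*)\,M^{(a+1)}\,(1+xr_a)=(1+xr_a)\,M^{(a)}\,(1+yr_a^*).
\tag{20}
$$

This is immediate if the sites $a$ and $a+k$ are both occupied or both vacant. Otherwise, let $r$ be the number of particles strictly between them. On the two states with the particle at $a$ or at $a+k$, both sides equal

$$\frac1{(xy;t)_{r+1}}\begin{pmatrix}1&yq^r\\ xq^r&1\end{pmatrix}.$$

Let $U^{\le b}$ and $D^{\le b}$ be the products truncated to $a\le b$. Induction on $b$, using (20) and the commutation of $r_a^*$ with $r_{a'}$ for $a\neq a'$, gives

$$D^{\le b}(y)\,M^{(b+1)}\,U^{\le b}(x)=U^{\le b}(x)\,M_0(xy)\,D^{\le b}(y).$$

Apply this to a fixed state, modulo a fixed power of $x$. For large $b$ the factor $M^{(b+1)}$ acts as the identity, which proves (19). ∎

*Proof of Theorem 5.* Particles only move right under $U$. Taking matrix elements of $U(x)U(y)=U(y)U(x)$ between states supported on two adjacent columns shows that $U_j(x)$ and $U_j(y)$ commute. Using three columns gives

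$$U_1(x)U_0(x)U_1(y)U_0(y)=U_1(y)U_0(y)U_1(x)U_0(x),$$

which rearranges to (16).

Write $U=U'U_0=U''U_1U_0$ and $D=D_0D'=D_0D_1D''$. Shifting (19) by one column gives $D'(y)U'(x)=U'(x)M_1(xy)D'(y)$. The operators $U''$ and $D''$ involve only columns $j\geq2$, so they commute with $U_0$ and $D_0$. Thus (19) becomes

$$U''(x)\,D_0(y)X_1(x,y)U_0(x)\,D''(y)=U''(x)\,U_1(x)X_0(x,y)D_1(y)\,D''(y).$$

Cancelling the outer factors gives (17).

The operator $K$ involves only column $0$, so it commutes with $U'$ and $D'$. By (19),

$$
\begin{aligned}
T(y)T(x)&=U(y)U'(x)\,K(y)X_0(x,y)K(x)\,D'(y)D(x)\\
&=U(y)U(x)\Bigl[U_0(x)^{-1}K(y)X_0(x,y)K(x)D_0(y)^{-1}\Bigr]D(y)D(x).
\end{aligned}
$$

The left side is symmetric in $x$ and $y$ by Theorem 1. The products outside the bracket are invertible, and they are symmetric by Lemma 6. Hence the bracket is symmetric. Multiplying this symmetry relation by $U_0(y)$ on the left and $D_0(y)$ on the right gives (18). ∎

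The last calculation also runs backwards. Given the bulk relations, the local equation (18) is equivalent to the commutativity of the double rows.

## 6. A $q$-Newell–Littlewood formula

Let $e=1$ if $k$ is even and $e=0$ if $k$ is odd. Define

$$
\kappa(x)=\begin{cases}
(1+q^{k-1}x)^{e}\displaystyle\prod_{0<j<k,\ j\text{ odd}}(1-t^jx^2)^{-1}&\text{in type C},\\[3mm]
(1-q^{k}x)^{-e}\displaystyle\prod_{0<j<k,\ j\text{ even}}(1-t^jx^2)^{-1}&\text{in types B and D}.
\end{cases}
$$

**Theorem 7.** *Let $\mu,\nu$ be partitions, and suppose $n>\max\bigl(\ell(\mu),\,\ell(\nu)+km\bigr)$. Then, in the variables $x_1,\dots,x_m$,*

$$
\sum_{\ell(\lambda)\le m}Q^\lambda_{\mu\nu}(q)\,s_\lambda
=\prod_{i}\kappa(x_i)\ \prod_{i<j}\frac1{(tx_ix_j;t)_{k-1}}\ \sum_{\eta}\mathcal G_{\mu/\eta}\,\mathcal G_{\nu/\eta},
\tag{21}
$$

*where $\eta$ runs over partitions and the $\mathcal G$ are the type A LLT polynomials. In particular, once $n>\max\bigl(\ell(\mu),\ell(\nu)+k\ell(\lambda)\bigr)$, the coefficient $Q^\lambda_{\mu\nu}(q)$ is independent of $n$ and is the same in types B and D.*

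*Proof.* Call a state *$j$-full* if all sites in $[0,jk]$ are occupied. The state $\nu$ is $m$-full. The operator $D$ preserves the span of the $j$-full states. The operator $U$ maps it into the span of the $(j-1)$-full states, because the moves $r_a$ with $a\le(j-1)k$ come first and are blocked.

On a $1$-full state, $K(x)$ acts as the scalar $\Delta_x(J_0)$, where $J_0$ is the set of all sites of column $0$. On such a state, (19) becomes

$$D(y)U(x)=(xy;t)_k^{-1}\,U(x)D(y).$$

Each boundary vertex in $T(x_m)\cdots T(x_1)|\nu\rangle$ acts after at most $m-1$ factors $U$, hence on $1$-full states. The same holds for each exchange needed to move all the $D$'s to the right of the $U$'s.

The operator $r_a$ adds a $k$-ribbon with weight $q^{\text{height}-1}$, and $U(x)$ adds a horizontal ribbon strip [La]. So $\langle\mu|U(x_m)\cdots U(x_1)|\eta\rangle=\mathcal G_{\mu/\eta}$. Since $D$ is the transpose of $U$, we obtain

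$$Z_{\mu/\nu}=\prod_i\Delta_{x_i}(J_0)\ \prod_{i<j}\frac1{(x_ix_j;t)_k}\ \sum_\eta\mathcal G_{\mu/\eta}\mathcal G_{\nu/\eta}.$$

In type D we have $\sigma=1$, because $\mu_n=0$. The values of $(h,\epsilon)$ for $J_0$ are:

| | B | C | D |
|---|---|---|---|
| $k=2r$ | $(r,0)$ | $(r-1,1)$ | $(r,1)$ |
| $k=2r+1$ | $(r,1)$ | $(r,0)$ | $(r+1,0)$ |

By (3), $\Delta_x(J_0)$ equals $\kappa(x)$ in type C and $\kappa(x)/(1-x^2)$ in types B and D. Divide by $\Omega$ and apply (5). ∎

For $k=1$, formula (21) is the Newell–Littlewood formula. Lecouvey proved stabilization in two other special cases: power sum plethysms, which correspond to $q=-1$ and $\nu=0$ [Le2], and $q$-weight multiplicities, coefficient by coefficient [Le3].

## 7. Examples and scope

**Example 1.** Take $Sp_4$ and $\mu=\nu=0$, so the state is $\{1,2\}$. No particle can move to a lower site. Theorem 1 gives

$$
\sum_{r\ge0}Q^{(r)}_{00}\,x^r=\begin{cases}
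(1-qx)^{-1}&k=2,\\
(1-tx^2)^{-1}&k=3,\\
(1-tx^2)^{-1}(1-q^3x)^{-1}&k=4,\\
(1-tx^2)^{-1}(1-t^3x^2)^{-1}&k\ge5.
\end{cases}
$$

For $k\ge5$ the coefficient of $x^2$ is $t+t^3$, which records the exponents $1,3$ of $\mathfrak{sp}_4$.

**Example 2.** Take type C with $k=2$ and $\mu=\nu=0$. The right side of (21) is

$$\prod_i(1-qx_i)^{-1}\prod_{i<j}(1-q^2x_ix_j)^{-1}=\sum_\lambda q^{|\lambda|}s_\lambda .$$

So $Q^\lambda_{00}=q^{|\lambda|}$ in the stable range. At $q=-1$ this is the Frobenius–Schur indicator of $\chi_\lambda$.

**Other highest weights $\lambda$.** Theorem 1 allows arbitrary $\mu,\nu$ but takes $\lambda$ to be a partition. The full character ring is generated by the coefficients of $H(x)$ together with the spin or half-spin characters, and these last act by an elementary rule.

If $\xi$ is one of their weights, then $b=\nu+\rho+k\xi$ satisfies $\langle b,\alpha^\vee\rangle>-k$ for all $\alpha>0$. This property is preserved by reflecting $b$ in a simple root on which it is negative. So the second relation in (1) gives

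$$[b]=q^{\#\{\alpha>0\,:\,\langle b,\alpha^\vee\rangle<0\}}\,[b^+],$$

where $b^+$ is the dominant conjugate of $b$, and $[b^+]=0$ if $b$ is singular. This rule and Theorem 1 determine every LLT coefficient of classical type.

**Positivity.** Formula (5) is a positive monomial formula for $\Omega\sum_\lambda Q^\lambda_{\mu\nu}s_\lambda$. As in type A, it does not give a cancellation-free rule for a general individual coefficient $Q^\lambda_{\mu\nu}$. In the dual model (6), the faces have positive weights but the boundary polynomial (10) contains signs.
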